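\documentclass[a4paper,12pt,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\di}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Haus}{\mathscr{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The sharp fractional Hardy inequality on non-convex sets]{The sharp fractional Hardy inequality on outward minimizing sets and outside convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


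\begin{abstract}
We prove that the Hardy inequality for the fractional Laplacian of any order $s\in(0,1)$ holds with the sharp constant of the half-space on every regular outward minimizing set. More generally, for $1\le p\le2$, slabs minimize the Hardy constant in $W^{s,p}$ among such sets. This fails for large $p$, while for $p=1$ a version of the inequality characterizes outward minimality. We also show that, for all $p\ge1$ with $sp<1$, the regional inequality holds with the constant of the half-space outside every convex set. This is a counterpart of the theorem of Loss and Sloane for $sp>1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical framework}

Let $\Omega\subsetneq\R^N$ be a non-empty open set and let $d_\Omega$ be the distance from $\partial\Omega$. For $p\in(1,\infty)$, the sharp \emph{Hardy inequality}
\begin{equation}\label{eq:classical}
\int_\Omega|\nabla u|^p\di x\ge\Big(\frac{p-1}{p}\Big)^p\int_\Omega\frac{|u|^p}{d_\Omega^p}\di x,
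\quad u\in C^\infty_0(\Omega),
\end{equation}
holds when $\Omega$ is convex~\cite{MMP98}, but convexity is more than is needed. Barbatis, Filippas and Tertikas~\cite{BFT04} proved~\eqref{eq:classical} whenever $-\Delta d_\Omega\ge0$ in $\Omega$. For sets of class $C^2$, this condition is equivalent to \emph{mean convexity}~\cite{LLL12,P13}.

\subsection{Fractional framework}

For $s\in(0,1)$, $p\in[1,\infty)$ and a real function $u$ on an open set $U\subseteq\R^N$, we write
\[
[u]^p_{W^{s,p}(U)}=\int_U\int_U\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\di x\di y.
\]
The \emph{fractional Hardy constant} of $\Omega$ is
\[
\h_{s,p}(\Omega)=\inf\left\{[u]^p_{W^{s,p}(\R^N)}:u\in C^\infty_0(\Omega),\ \int_\Omega\frac{|u|^p}{d_\Omega^{sp}}\di x=1\right\}.
\]
For the half-space $\mathbb H^N_+=\{x_N>0\}$, it is known~\cite{BD11,FS10,BBZ24,BSZ24} that
\[
\h_{s,p}(\mathbb H^N_+)=C_{N,sp}\Big(D_{s,p}+\frac2{sp}\Big),
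\]
where
\[
C_{N,q}=\pi^{\frac{N-1}2}\,\frac{\Gamma\big(\frac{1+q}2\big)}{\Gamma\big(\frac{N+q}2\big)},
\qquad
D_{s,p}=2\int_0^1\frac{\big|1-t^{\frac{sp-1}p}\big|^p}{(1-t)^{1+sp}}\di t.
\]

Filippas, Moschini and Tertikas~\cite{FMT13} obtained the inequality with this constant on convex sets for $p=2$ and $s\ge\frac12$. Bianchi, Brasco and Zagati~\cite[Main Th.]{BBZ24} proved that, in every dimension,
\begin{equation}\label{eq:bbz}
\h_{s,p}(\Omega)=\h_{s,p}(\mathbb H^N_+)\quad\text{if $\Omega$ is convex and either $p=2$ or $sp\ge1$.}
\end{equation}
Bianchi, Stefani and Zagati~\cite{BSZ24} then showed that this equality can fail for the other exponents. They recast the case $p=1$ as a Cheeger problem for
\[
P_s(E)=[\one_E]_{W^{s,1}(\R^N)}\quad\text{and}\quad V_{s,\Omega}(E)=\int_Ed_\Omega^{-s}\di x,
\]
found that $\h_{s,1}((0,1))=2^{2-s}/s$, and estimated the constant of some non-convex subsets of the line.

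These results leave open what should play the role of mean convexity. The issue is already visible in~\cite{FMT13}. There, $-\Delta d_\Omega\ge0$ suffices for the \emph{spectral} fractional Laplacian, whereas the argument for $\h_{s,2}$ needs the distance to be subharmonic outside $\Omega$, which forces convexity. Since the seminorm sees the complement of $\Omega$, a global condition is to be expected.

\subsection{The outward minimizing case}

We show that a familiar condition on the classical perimeter $P$, see~\cite{HI01} for instance, is sufficient. From now on $N\ge2$.

\begin{definition}\label{def:om}
Let $\Omega\subsetneq\R^N$ be a non-empty open set, and let $\Sigma$ be the set of boundary points near which $\Omega$ is a domain of class $C^2$. We call $\Omega$ \emph{regular} if $\partial B\cap\partial\Omega\subseteq\Sigma$ for every open ball $B\subseteq\Omega$. We call $\Omega$ \emph{outward minimizing} if it has locally finite perimeter and
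\[
P(\Omega;B)\le P(\Omega\cup G;B)
\]
for every open ball $B\subset\R^N$ and every measurable set $G\Subset B$.
\end{definition}

Sets of class $C^2$ are regular, and neither boundedness nor connectedness is assumed. Regular outward minimizing sets include smooth bounded sets that are strictly star-shaped and mean convex~\cite[Prop.~3.9]{FM22}, and thin solid tori~\cite[Rem.~3.6]{T26}. They also include both sides of every area-minimizing boundary in $\R^N$, such as the Simons cone, since such a boundary is smooth wherever a ball touches it~\cite{G84}.

Our first main result is the following.

\begin{theorem}\label{res:main}
Let $s\in(0,1)$, $p\in[1,2]$, and let $\Omega$ be regular and outward minimizing. Then
\begin{equation}\label{eq:main}
C_{N,sp}\,\h_{s,p}((0,1))\le\h_{s,p}(\Omega)\le\h_{s,p}(\mathbb H^N_+),
\end{equation}
and the first inequality is an equality for slabs. In particular,
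\[
\h_{s,p}(\Omega)=\h_{s,p}(\mathbb H^N_+)\quad\text{if either $p=2$ or $sp\ge1$.}
\]
\end{theorem}

For $p=2$ this says that, for every $s\in(0,1)$,
\[
\int_{\R^N}|(-\Delta)^{s/2}u|^2\di x\ge\frac{\Gamma\big(s+\frac12\big)^2}{\pi}\int_\Omega\frac{u^2}{d_\Omega^{2s}}\di x,\quad u\in C^\infty_0(\Omega),
\]
and that the constant is optimal for each such $\Omega$.

For $p=1$, the lower bound persists for test sets that are allowed to leave $\Omega$. In this form, it characterizes outward minimality.

\begin{theorem}\label{res:iff}
For a non-empty bounded open set $\Omega\subset\R^N$ of class $C^2$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Omega$ is outward minimizing;
\item[(ii)] for every $s\in(0,1)$,
\begin{equation}\label{eq:iff}
P_s(E)\ge C_{N,s}\,\frac{2^{2-s}}s\,V_{s,\Omega}(E\cap\Omega)\quad\text{for all bounded Borel sets }E\subset\R^N;
\end{equation}
\item[(iii)] \eqref{eq:iff} holds along a sequence $s\to1^-$.
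\end{enumerate}
\end{theorem}

In Theorem~\ref{res:main}, mean convexity alone is not enough, and some upper bound on $p$ is necessary.

\begin{proposition}\label{res:examples}
{\rm(i)} If $sp<1$, the infimum of $\h_{s,p}$ among smooth open sets with non-negative mean curvature is zero.

{\rm(ii)} There are a regular outward minimizing cone $\Omega\subset\R^{10}$ and $q\in(0,1)$ such that the first inequality in~\eqref{eq:main} fails for $s=q/p$ and all sufficiently large $p$.
\end{proposition}

\subsection{One-dimensional approach}

Theorem~\ref{res:main} is a special case of a principle that transfers inequalities from intervals to outward minimizing sets. Let $r_\Omega=\sup_\Omega d_\Omega\in(0,\infty]$.

\begin{theorem}\label{res:transfer}
Let $s$, $p$ and $\Omega$ be as in Theorem~\ref{res:main}, and let $W\colon(0,\infty)\to[0,\infty)$ be a locally bounded Borel function. Assume that
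\begin{equation}\label{eq:onedim}
[v]^p_{W^{s,p}(\R)}\ge\int_IW(d_I)\,|v|^p\di t
\end{equation}
for every bounded open interval $I$ with $|I|\le2r_\Omega$ and every $v\in C^\infty_0(I)$. Then
\[
[u]^p_{W^{s,p}(\R^N)}\ge C_{N,sp}\int_\Omega W(d_\Omega)\,|u|^p\di x\quad\text{for all }u\in C^\infty_0(\Omega).
\]
\end{theorem}

For example, let $\lambda_{s,p}(\Omega)$ be the infimum of $[u]^p_{W^{s,p}(\R^N)}$ among $u\in C^\infty_0(\Omega)$ with $\|u\|_{L^p}=1$. A constant $W$ gives the following bound, proved for convex sets and $p=2$ in~\cite{BLM01,M02}.

\begin{corollary}\label{res:inradius}
Let $s$, $p$ and $\Omega$ be as in Theorem~\ref{res:main}. Then
\[
\lambda_{s,p}(\Omega)\ge C_{N,sp}\,\lambda_{s,p}((-1,1))\,r_\Omega^{-sp}.
\]
\end{corollary}

The proof of Theorem~\ref{res:transfer} uses no supersolutions. For $p\le2$, a formula of Schoenberg~\cite{S38} and the resolvent representation behind the L\"owner--Heinz inequality express the seminorm as a superposition of \emph{local} quadratic minimum problems. In each of them, outward minimality allows us to replace the complement of $\Omega$ with a Robin boundary term, and this term is exactly the one produced by a half-line. We then cut $\Omega$ into normal segments of constant density. This last step combines the normal coordinates used in~\cite{LLL12,P13} with the idea of needle decomposition, see~\cite{K17}.

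\subsection{The exterior case}

Loss and Sloane~\cite{LS10} proved that, for $sp>1$, the \emph{regional} inequality
\begin{equation}\label{eq:regional}
[u]^p_{W^{s,p}(\Omega)}\ge C_{N,sp}\,D_{s,p}\int_\Omega\frac{|u|^p}{d_\Omega^{sp}}\di x
\end{equation}
holds for all $u\in C^\infty_0(\Omega)$ if $\Omega$ is convex. For $sp<1$, it holds on the half-space~\cite{BD11,FS10}, but it fails on bounded convex sets whatever the positive constant~\cite{D04}. Outside bounded Lipschitz domains, it is known with a non-explicit constant~\cite{D04}. Our second main result says that, for $sp<1$, the Loss--Sloane theorem holds with the convexity reversed. Here there is no restriction on $p$ and no regularity assumption.

\begin{theorem}\label{res:regional}
Let $s\in(0,1)$ and $p\in[1,\infty)$ satisfy $sp<1$. Let $K\subsetneq\R^N$ be non-empty, closed and convex, and let $\Omega=\R^N\setminus K$. Then~\eqref{eq:regional} holds for all $u\in C^\infty_0(\R^N)$. If $K$ has interior points, the constant is optimal, even among $u\in C^\infty_0(\Omega)$.
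\end{theorem}

As in~\cite{LS10}, we average a one-dimensional inequality over lines. The difficulty is that many lines miss $K$. On these we place the singularity where the line comes closest to $K$. A degree argument (Proposition~\ref{res:descent}) shows that the averaged weight is at least that of a half-space.

The two methods also give the best uniform bound for $\h_{s,p}$ outside convex sets. The corresponding local problem is studied in~\cite{AM19}. We set
\[
\mathfrak f_k=\frac{C_{N,sp}}{C_{k,sp}}\,\h_{s,p}(\R^k\setminus\{0\}),\quad k=1,\dots,N.
\]
These numbers are explicit by~\cite[Th.~1.1]{FS08}.

\begin{theorem}\label{res:exterior}
Let $s\in(0,1)$ and $p\in[1,\infty)$. If either $p\le2$ or $sp<1$, then
\begin{equation}\label{eq:exterior}
\min_K\h_{s,p}(\R^N\setminus K)=\min_{1\le k\le N}\mathfrak f_k,
\end{equation}
where $K\subsetneq\R^N$ ranges among non-empty closed convex sets. Moreover, if $sp<1$ and $\R^N\setminus\Omega$ is a union of $n$ closed convex sets, then
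\begin{equation}\label{eq:union}
\h_{s,p}(\Omega)\ge n^{-sp}\,\mathfrak f_1.
\end{equation}
\end{theorem}

Inequality~\eqref{eq:union} is an analog in every dimension of the lower bound in~\cite[Th.~1.6]{BSZ24}.

\begin{remark}[Cases not covered]
We do not determine $\h_{s,p}((0,1))$ for $1<p<2$ and $sp<1$, nor the exact range of $p$ in which~\eqref{eq:main} holds. Formula~\eqref{eq:exterior} is also true for $sp>N$, by~\cite[Th.~1.1]{CP24}. We do not know whether it holds in general for $p>2$ and $1<sp<N$.
\end{remark}

\section{Preliminaries}

Throughout, $q=sp$, and $\omega_k$ is the volume of the unit ball of $\R^k$.

\subsection{Product sets}

For $1\le k<N$ and $y\in\R^k\setminus\{0\}$, a Beta integral gives
\begin{equation}\label{eq:marginal}
\int_{\R^{N-k}}\frac{\di z}{(|y|^2+|z|^2)^{\frac{N+q}2}}=\frac{C_{N,q}}{C_{k,q}}\,\frac1{|y|^{k+q}}.
\end{equation}
Note that $C_{1,q}=1$. The next estimate is standard, compare~\cite{FS10,BSZ24}.

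\begin{lemma}\label{res:product}
If $U\subsetneq\R^k$ is a non-empty open set, then
\[
\h_{s,p}(U\times\R^{N-k})\le\frac{C_{N,q}}{C_{k,q}}\,\h_{s,p}(U).
\]
\end{lemma}

\begin{proof}
Let $u(y,z)=\psi(y)\varphi(z)$, with $\psi\in C^\infty_0(U)$ and $\varphi\in C^\infty_0(\R^{N-k})$. By Minkowski's inequality and~\eqref{eq:marginal},
\[
[u]_{W^{s,p}(\R^N)}\le\Big(\frac{C_{N,q}}{C_{k,q}}\Big)^{\frac1p}[\psi]_{W^{s,p}(\R^k)}\|\varphi\|_{L^p}+c\,\|\psi\|_{L^p}[\varphi]_{W^{s,p}(\R^{N-k})},
\]
with $c=c(N,k,s,p)$. By dilating $\varphi$, we make $[\varphi]_{W^{s,p}}/\|\varphi\|_{L^p}$ arbitrarily small.
\end{proof}

\subsection{A local representation of the seminorm}

For $\lambda>0$ and $f\in L^2(\R^k;\mathbb C)$, we define
\[
Q_\lambda(f)=\inf_{v\in H^1(\R^k;\mathbb C)}\int_{\R^k}\big(|\nabla v|^2+\lambda^2|v-f|^2\big)\di x.
\]
By density, the infimum can be restricted to $v\in C^\infty_0(\R^k;\mathbb C)$. Minimizing frequency by frequency, with the unitary Fourier transform, we find
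\begin{equation}\label{eq:fourier}
Q_\lambda(f)=\int_{\R^k}\frac{\lambda^2|\zeta|^2}{\lambda^2+|\zeta|^2}\,|\hat f(\zeta)|^2\di\zeta.
\end{equation}
In particular, $Q_\lambda(f)$ is continuous in $(\lambda,f)$.

\begin{lemma}\label{res:repr}
Let $s\in(0,1)$ and $p\in[1,2]$. For $\eta>0$ and $t\in\R$, set $\phi_\eta(t)=e^{i\eta t}-1$ if $p<2$, and $\phi_\eta(t)=t$ if $p=2$. There is a $\sigma$-finite measure $m$ on $(0,\infty)^2$, depending only on $s$ and $p$, such that
\begin{equation}\label{eq:repr}
[u]^p_{W^{s,p}(\R^k)}=C_{k,q}\int Q_\lambda(\phi_\eta\circ u)\di m(\lambda,\eta)
\end{equation}
for every $k\ge1$ and every real $u\in L^2(\R^k)$.
\end{lemma}

\begin{proof}
For $\alpha\in(0,2)$, the numbers
\[
a_\alpha=\int_\R\frac{|e^{it}-1|^2}{|t|^{1+\alpha}}\di t,\qquad b_\alpha=\int_0^\infty\frac{\lambda^{\alpha-1}}{1+\lambda^2}\di\lambda
\]
are positive and finite. Since $q\in(0,2)$, Plancherel's theorem, \eqref{eq:marginal} and~\eqref{eq:fourier} give
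\[
\int_{\R^k}\int_{\R^k}\frac{|f(x)-f(y)|^2}{|x-y|^{k+q}}\di x\di y
=C_{k,q}\,a_q\int_{\R^k}|\zeta|^q|\hat f|^2\di\zeta
=C_{k,q}\,\frac{a_q}{b_q}\int_0^\infty Q_\lambda(f)\,\lambda^{q-3}\di\lambda.
\]
This settles the case $p=2$, with any probability measure in the variable $\eta$. If $p<2$, scaling yields Schoenberg's formula
\[
|t-t'|^p=\frac2{a_p}\int_0^\infty|\phi_\eta(t)-\phi_\eta(t')|^2\,\frac{\di\eta}{\eta^{1+p}}.
\]
As $\phi_\eta\circ u\in L^2(\R^k;\mathbb C)$, the claim follows by Tonelli's theorem.
\end{proof}

Given $g\in L^2((0,r);\mathbb C)$, let $\tilde g$ be the function on $\R$ that equals $g$ on $(0,r)$, vanishes on $(-\infty,0]$ and is even about $r$.

\begin{lemma}\label{res:robin}
For every $r,\lambda\in(0,\infty)$ and $w\in H^1((0,r);\mathbb C)$,
\[
\lambda|w(0)|^2+\int_0^r\big(|w'|^2+\lambda^2|w-g|^2\big)\di t\ge\frac12\,Q_\lambda(\tilde g).
\]
\end{lemma}

\begin{proof}
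Extend $w$ by $w(0)e^{\lambda t}$ for $t<0$, so that $\int_{-\infty}^0(|w'|^2+\lambda^2|w|^2)\di t=\lambda|w(0)|^2$. Its even extension about $r$ is a competitor for $Q_\lambda(\tilde g)$.
\end{proof}

\subsection{Outward minimizing sets}

We need two standard consequences of Definition~\ref{def:om}. For $b\in\Sigma$, let $\nu(b)$ be the inner unit normal, and let $\kappa_1(b),\dots,\kappa_{N-1}(b)$ be the principal curvatures, with the sign that makes them positive for a ball.

\begin{lemma}\label{res:trace}
If $\Omega$ is outward minimizing, then $\sum_i\kappa_i\ge0$ on $\Sigma$, and
\begin{equation}\label{eq:trace}
\int_\Sigma w\di\Haus^{N-1}\le\int_{\R^N\setminus\Omega}|\nabla w|\di x
\end{equation}
for every compactly supported Lipschitz function $w\colon\R^N\to[0,\infty)$.
\end{lemma}

\begin{proof}
The first claim is the first variation of the area under outward perturbations of a $C^2$ graph. To prove~\eqref{eq:trace}, by mollification we can assume that $w$ is smooth. For a.e.\ $t>0$, the set $G=\{w>t\}$ is smooth and bounded, and $\Haus^{N-1}(\partial G\cap\partial^*\Omega)=0$. Let $B$ be a ball with $G\Subset B$, and let $\Omega^{(0)}$ be the set of points where $\Omega$ has density zero. The formula for the perimeter of a union~\cite[Th.~16.3]{M12} reads
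\[
P(\Omega\cup G;B)=\Haus^{N-1}\big((\partial^*\Omega\cap B)\setminus G\big)+\Haus^{N-1}\big(\partial G\cap\Omega^{(0)}\big).
\]
Since $\Sigma\subseteq\partial^*\Omega$, outward minimality gives
\[
\Haus^{N-1}(\Sigma\cap\{w>t\})\le\Haus^{N-1}\big(\{w=t\}\cap\Omega^{(0)}\big).
\]
We integrate in $t$ and use the coarea formula.
\end{proof}

\subsection{Inequalities on the real line}

We use three known facts. First, by~\cite[Th.~1.2 and Cor.~3.3]{BSZ24}, if $I$ is a bounded open interval and $E\subseteq I$ is measurable, then
\begin{equation}\label{eq:interval}
P_s(E)\ge\frac{2^{2-s}}s\,V_{s,I}(E).
\end{equation}
Second, by~\cite[Th.~1.1]{FS10}, if $q<1$ and $I$ is an open half-line, then
\begin{equation}\label{eq:halfline}
[v]^p_{W^{s,p}(I)}\ge D_{s,p}\int_I\frac{|v|^p}{d_I^q}\di t\quad\text{for all }v\in C^\infty_0(\R).
\end{equation}
Third, let $q<1$ and let $W\ge0$ be measurable, with $|\{W>\ell^{-q}\}|\le2n\ell$ for all $\ell>0$. Then
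\begin{equation}\label{eq:rearr}
[v]^p_{W^{s,p}(\R)}\ge n^{-q}\,\h_{s,p}(\R\setminus\{0\})\int_\R W|v|^p\di t\quad\text{for all }v\in C^\infty_0(\R).
\end{equation}
Indeed, the symmetric decreasing rearrangement of $W$ is at most $n^q|t|^{-q}$. As in the proof of~\cite[Th.~1.6]{BSZ24}, one applies the Hardy--Littlewood inequality, the fractional P\'olya--Szeg\H{o} inequality~\cite[Th.~9.2]{AL89}, and the Hardy inequality of~\cite[Th.~1.1]{FS08}, which for $q<1$ requires no vanishing at the origin.

\section{The one-dimensional approach}

\subsection{Proof of Theorem~\ref{res:transfer}}

We first write the Lebesgue measure on $\Omega$ as a superposition of uniform measures on normal segments. Let $X=\Sigma\times(0,1)$, with points $\xi=(b,a)$ and with the product $\mu$ of $\Haus^{N-1}$ and the Lebesgue measure.

\begin{lemma}\label{res:needles}
Let $\Omega$ be regular and outward minimizing, and let $R\in(0,\infty)$. There is a Borel function $r\colon X\to[0,\min\{R,r_\Omega\}]$ such that $b+t\nu(b)\in\Omega$ and $d_\Omega(b+t\nu(b))=t$ for $0<t\le r(\xi)$, and
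\begin{equation}\label{eq:needles}
\int_{\Omega\cap\{d_\Omega<R\}}f\di x=\int_X\int_0^{r(\xi)}f(b+t\nu(b))\di t\di\mu(\xi)
\end{equation}
for every Borel function $f\ge0$.
\end{lemma}

\begin{proof}
For $b\in\Sigma$, let
\[
\tau(b)=\sup\{t\ge0:B_t(b+t\nu(b))\subseteq\Omega\}\in[0,\infty].
\]
This function is upper semicontinuous. If $0<t\le\tau(b)$, then $d_\Omega(b+t\nu(b))=t$. If $0<t<\tau(b)$, then $b$ is the only nearest boundary point to $b+t\nu(b)$, and $1-t\kappa_i(b)>0$ for all $i$.

Thus the $C^1$ map $(b,t)\mapsto b+t\nu(b)$ is injective on $\{0<t<\tau(b)\}$. By regularity, it maps $\{0<t\le\tau(b)\}$ onto $\Omega$. The graph of $\tau$ is negligible, and so is its image. Hence the area formula gives
\begin{equation}\label{eq:normal}
\int_\Omega f\di x=\int_\Sigma\int_0^{\tau(b)}f(b+t\nu(b))\,J(b,t)\di t\di\Haus^{N-1}(b),
\end{equation}
where $J(b,t)=\prod_i(1-t\kappa_i(b))$. We have $J(b,0)=1$ and, by Lemma~\ref{res:trace},
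\[
\partial_t\log J=-\sum_i\frac{\kappa_i}{1-t\kappa_i}\le-\sum_i\kappa_i\le0\quad\text{for }0<t<\tau(b).
\]
Consequently, for $a\in(0,1)$, the set
\[
\big\{t:0<t<\min\{\tau(b),R\},\ J(b,t)>a\big\}
\]
is an interval $(0,r(b,a))$, possibly empty. We obtain~\eqref{eq:needles} by inserting $J=\int_0^1\one_{\{J>a\}}\di a$ in~\eqref{eq:normal}.
\end{proof}

For a bounded Borel function $f$ on $\R^N$ and $\xi\in X$, we set $I_\xi=(0,2r(\xi))$ and
\[
f_\xi(t)=f\big(b+d_{I_\xi}(t)\,\nu(b)\big)\ \text{ for }t\in I_\xi,\qquad f_\xi(t)=0\ \text{ for }t\in\R\setminus I_\xi.
\]
Thus $f_\xi=\tilde g$ a.e., where $g(t)=f(b+t\nu(b))$ on $(0,r(\xi))$.

\begin{proof}[Proof of Theorem~\ref{res:transfer}]
Fix $u\in C^\infty_0(\Omega)$ and apply Lemma~\ref{res:needles} with $R>\max_{\operatorname{supp}u}d_\Omega$. Let $\lambda,\eta>0$ and $f=\phi_\eta\circ u$. Since $\phi_\eta(0)=0$, the function $f$ vanishes outside $\Omega$, and $f_\xi=\phi_\eta\circ u_\xi$.

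Let $v\in C^\infty_0(\R^N;\mathbb C)$. By~\eqref{eq:trace} with $w=|v|^2$,
\[
\int_{\R^N\setminus\Omega}\big(|\nabla v|^2+\lambda^2|v-f|^2\big)\di x
\ge\lambda\int_{\R^N\setminus\Omega}\big|\nabla|v|^2\big|\di x
\ge\int_X\lambda|v(b)|^2\di\mu(\xi).
\]
By~\eqref{eq:needles}, keeping only the derivative along each segment,
\[
\int_\Omega\big(|\nabla v|^2+\lambda^2|v-f|^2\big)\di x
\ge\int_X\int_0^{r(\xi)}\big(|v_\xi'|^2+\lambda^2|v_\xi-f_\xi|^2\big)\di t\di\mu(\xi).
\]
We add these inequalities, apply Lemma~\ref{res:robin} whenever $r(\xi)>0$, and take the infimum in $v$. This gives
\[
Q_\lambda(\phi_\eta\circ u)\ge\frac12\int_XQ_\lambda(\phi_\eta\circ u_\xi)\di\mu(\xi).
\]
The measure $m$ in~\eqref{eq:repr} is the same in dimensions $N$ and $1$. Integrating against it, we get
\begin{equation}\label{eq:key}
[u]^p_{W^{s,p}(\R^N)}\ge\frac{C_{N,q}}2\int_X[u_\xi]^p_{W^{s,p}(\R)}\di\mu(\xi).
\end{equation}
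Each $u_\xi$ is Lipschitz with compact support in $I_\xi$, so it satisfies~\eqref{eq:onedim} by mollification. Finally, by symmetry and~\eqref{eq:needles},
\[
\frac12\int_X\int_{I_\xi}W(d_{I_\xi})\,|u_\xi|^p\di t\di\mu(\xi)=\int_\Omega W(d_\Omega)\,|u|^p\di x.\qedhere
\]
\end{proof}

\subsection{The exterior case}

Let $K\subsetneq\R^N$ be non-empty, closed and convex, and let $d=\operatorname{dist}(\cdot,K)$. The function $d$ is convex on $\R^N$ and of class $C^1$ outside $K$. For $x\notin K$, we consider
\begin{align*}
A_x&=\{y\notin K:(y-x)\cdot\nabla d(y)<0\},\\
S_x&=\{y\in\R^N:-d(x)<(y-x)\cdot\nabla d(x)<0\}.
\end{align*}
Thus $A_x$ consists of the points at which a ray issuing from $x$ is still approaching $K$. It equals the slab $S_x$ when $K$ is a half-space. In general it is not contained in $S_x$, but the following comparison holds.

\begin{proposition}\label{res:descent}
For every $x\notin K$ and $R>0$, we have $|A_x\cap B_R(x)|\le|S_x\cap B_R(x)|$.
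\end{proposition}

\begin{proof}
We take $x=0$, and write $t=d(0)$ and $e=\nabla d(0)$.

\smallskip
\emph{Step 1: reductions.}
Let $K_j=(K\cap\overline B_j)+\overline B_{1/j}$. Near any fixed point outside $K$, the distance from $K_j$ equals $d-1/j$ for all large $j$. By Fatou's lemma, we can thus assume that $K=K_0+\overline B_\varepsilon$, with $K_0$ compact and convex. Then $-(t+\varepsilon)e$ is an interior point of $K$.

Next, consider the closed convex set $\widetilde K=\{\lambda z:\lambda\ge1,\ z\in K\}$. Its nearest point to the origin is still $-te$. Let $y\in A_0$, let $b$ be its projection on $K$, and let $\nu=\nabla d(y)$. Then $b\cdot\nu<y\cdot\nu<0$, so the half-space $\{z:z\cdot\nu\le b\cdot\nu\}$, which contains $K$, also contains $\widetilde K$. Hence $b$ is the projection of $y$ on $\widetilde K$ as well. Passing from $K$ to $\widetilde K$ therefore enlarges $A_0$ and leaves $S_0$ unchanged. From now on we work with $\widetilde K$.

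Since $\widetilde K$ is convex and is a union of closed balls of radius $\varepsilon$, its boundary $M$ is of class $C^{1,1}$. The recession cone of $\widetilde K$ contains $K$, so it has $-e$ in its interior, and $\widetilde K\subseteq\{z\cdot e\le-t\}$. Hence $M$ is an entire graph over $e^\perp$.

In this proof, $\nu(b)$ is the outer unit normal of $\widetilde K$, and $\kappa_i(b)\in[0,1/\varepsilon]$ are its principal curvatures, defined a.e.\ on $M$. We set
\[
h(b)=-b\cdot\nu(b),\qquad w(b)=b+h(b)\nu(b),\qquad J(b,\sigma)=\prod_{i=1}^{N-1}\big(1+(h(b)+\sigma)\kappa_i(b)\big).
\]
Note that $w\perp\nu$. Since $2b$ and $-te$ belong to $\widetilde K$, we have $0\le h\le t$.

\smallskip
\emph{Step 2: a degree identity.}
Define $\Psi\colon M\times\R\to\R^N$ by
\[
\Psi(b,\sigma)=w(b)+\sigma\nu(b)=b+(h(b)+\sigma)\nu(b).
\]
This map is locally Lipschitz, and its signed Jacobian is $J$. It is proper, because
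\[
|\Psi|^2=|w|^2+\sigma^2\ge|b|^2-t^2+\sigma^2.
\]
As $M$ is an entire graph, we may regard $\Psi$ as a map from $\R^N$ to itself. For such a map, the sum of the signs of the Jacobian over $\Psi^{-1}(y)$ is the same integer for a.e.\ $y$, namely the degree, see~\cite[4.1.26]{F69}.

To compute it, take $y\in-K$, a set of positive measure disjoint from $\widetilde K$. If $\Psi(b,\sigma)=y$, then $\sigma=y\cdot\nu(b)\ge h(b)\ge0$, so $b$ is the projection of $y$ on $\widetilde K$. Thus $y$ has exactly one preimage, and $J\ge1$ there. The degree is $1$, and the area formula gives
\begin{equation}\label{eq:degree}
\int_M\int_\R g(\Psi(b,\sigma))\,J(b,\sigma)\di\sigma\di\Haus^{N-1}(b)=\int_{\R^N}g\di y
\end{equation}
for all bounded Borel functions $g$ with compact support.

Given $\rho>0$, let $g(y)=(\rho^2-|y|^2)^{-1/2}$ in $B_\rho$ and $g=0$ elsewhere. The integral of $g$ along any line meeting $B_\rho$ is $\pi$. Therefore
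\[
\int_\R g(\Psi(b,\sigma))\di\sigma=\pi\,\one_{\{|w(b)|<\rho\}},\qquad\int_{\R^N}g\di y=\pi\,\omega_{N-1}\rho^{N-1}.
\]
Since $J$ is bounded on the compact set $\Psi^{-1}(\overline B_\rho)$, identity~\eqref{eq:degree} extends to this $g$ by truncation and dominated convergence.

Now $g\circ\Psi$ is even in $\sigma$. Because $h\ge0$ and $\kappa_i\ge0$, the polynomial $J(b,\cdot)$ has non-negative coefficients, so $J(b,\sigma)+J(b,-\sigma)\ge2J(b,0)$. We conclude that
\begin{equation}\label{eq:pedal}
\int_{\{|w|<\rho\}}J(b,0)\di\Haus^{N-1}(b)\le\omega_{N-1}\rho^{N-1}\quad\text{for all }\rho>0.
\end{equation}

\smallskip
\emph{Step 3: conclusion.}
The set $A_0$ is the image under $\Psi$ of $\{-h(b)<\sigma<0\}$, where $0<J(b,\sigma)\le J(b,0)$. Since $h\le t$, the area formula and~\eqref{eq:pedal} yield
\begin{align*}
|A_0\cap B_R|&\le\int_{-t}^0\int_{\{|w|^2<R^2-\sigma^2\}}J(b,0)\di\Haus^{N-1}(b)\di\sigma\\
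&\le\int_{-t}^0\omega_{N-1}(R^2-\sigma^2)_+^{\frac{N-1}2}\di\sigma=|S_0\cap B_R|.\qedhere
\end{align*}
\end{proof}

Let $x\notin K$ and $\theta\in\Sph^{N-1}$. If $\theta\cdot\nabla d(x)<0$, the convexity of $d$ shows that
\[
\{r>0:x+r\theta\in A_x\}=(0,\varrho(x,\theta))\quad\text{for some }\varrho(x,\theta)\in(0,\infty].
\]
If $\theta\cdot\nabla d(x)\ge0$, this set is empty, and we adopt the convention $\varrho(x,\theta)=\infty$.

\begin{corollary}\label{res:mean}
For every $x\notin K$ and $q>0$,
\[
\int_{\Sph^{N-1}}\varrho(x,\theta)^{-q}\di\theta\ge\frac{C_{N,q}}{d(x)^q}.
\]
\end{corollary}

\begin{proof}
Both $A_x$ and $S_x$ lie in the half-space $\Pi=\{y:(y-x)\cdot\nabla d(x)<0\}$. By Proposition~\ref{res:descent}, in each ball centered at $x$ the set $\Pi\setminus A_x$ has at least the volume of $\Pi\setminus S_x$. Using polar coordinates, Cavalieri's principle and~\eqref{eq:marginal}, we get
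\[
\int_{\Sph^{N-1}}\varrho(x,\theta)^{-q}\di\theta=q\int_{\Pi\setminus A_x}\frac{\di y}{|y-x|^{N+q}}\ge q\int_{\Pi\setminus S_x}\frac{\di y}{|y-x|^{N+q}}=\frac{C_{N,q}}{d(x)^q}.\qedhere
\]
\end{proof}

\section{Proofs of the results}

\subsection{Proof of Theorem~\ref{res:main} and Corollary~\ref{res:inradius}}

\begin{proof}[Proof of Theorem~\ref{res:main}]
All bounded intervals have the same Hardy constant. Hence the lower bound in~\eqref{eq:main} is Theorem~\ref{res:transfer} with $W(t)=\h_{s,p}((0,1))\,t^{-q}$. By Lemma~\ref{res:product}, it is an equality for slabs.

For the upper bound, note that $\Sigma\ne\emptyset$ by regularity. We choose coordinates such that $0\in\Sigma$ and $\nu(0)=e_N$. If $u\in C^\infty_0(\mathbb H^N_+)$, then $u\in C^\infty_0(L\Omega)$ for large $L$, and $d_{L\Omega}(x)\to x_N$ uniformly on $\operatorname{supp}u$ as $L\to\infty$. Since $\h_{s,p}(L\Omega)=\h_{s,p}(\Omega)$, the upper bound follows.

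If $p=2$ or $sp\ge1$, then~\eqref{eq:bbz} in dimension one gives $\h_{s,p}((0,1))=D_{s,p}+2/q$. The two bounds then coincide.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{res:inradius}]
By scaling, an interval $I$ of length $2r$ has $\lambda_{s,p}(I)=\lambda_{s,p}((-1,1))\,r^{-q}$. Thus Theorem~\ref{res:transfer} applies with $W=\lambda_{s,p}((-1,1))\,r_\Omega^{-q}$.
\end{proof}

\subsection{Proof of Theorem~\ref{res:iff}}

The function $\one_E$ need not vanish outside $\Omega$, so the exterior estimate has to be modified. We use the Modica--Mortola trick~\cite{MM77}, with
\[
\Phi(c)=2\int_0^c\min\{t,1-t\}\di t,\quad c\in[0,1].
\]
This produces a smaller boundary term than before. The next lemma shows that nothing is lost.

\begin{lemma}\label{res:robin2}
Let $r,\lambda\in(0,\infty)$, and let $g\in L^2((0,r))$ and $w\in H^1((0,r))$ take values in $[0,1]$. Then
\[
\lambda\,\Phi(w(0))+\int_0^r\big(|w'|^2+\lambda^2|w-g|^2\big)\di t\ge\frac12\,Q_\lambda(\tilde g).
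\]
\end{lemma}

\begin{proof}
Let $F(w)$ denote the integral, and let $w_0$ be the minimizer of $F$ on $H^1((0,r))$. By truncation, $c_0=w_0(0)\in[0,1]$. For every $z\in H^1((0,r))$,
\[
F(w_0+z)=F(w_0)+\int_0^r\big(|z'|^2+\lambda^2z^2\big)\di t.
\]
For given $z(0)$, the last integral is minimized by a multiple of $\cosh(\lambda(r-t))$. Hence
\[
G(c):=\min\{F(v):v\in H^1((0,r)),\ v(0)=c\}=F(w_0)+\lambda T(c-c_0)^2,
\]
where $T=\tanh(\lambda r)<1$. For $c\in[\frac12,1]$, we have
\[
(\lambda\Phi+G)'(c)=2\lambda\big(1-c+T(c-c_0)\big)\ge2\lambda(1-c)(1-T)\ge0.
\]
The minimum of $\lambda\Phi+G$ on $[0,1]$ is thus attained at some $c\le\frac12$, where $\Phi(c)=c^2$. By Lemma~\ref{res:robin}, $\lambda c^2+G(c)\ge\frac12Q_\lambda(\tilde g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res:iff}]
Assume (i). Let $E$ be a bounded Borel set and $f=\one_E$. We apply Lemma~\ref{res:needles} with $R>r_\Omega$, and write $f_\xi=\one_{E_\xi}$ with $E_\xi\subseteq I_\xi$.

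By truncation, the infimum defining $Q_\lambda(f)$ can be taken among compactly supported Lipschitz functions $v$ with values in $[0,1]$. For these, $|v-f|\ge\min\{v,1-v\}$. So~\eqref{eq:trace} gives
\[
\int_{\R^N\setminus\Omega}\big(|\nabla v|^2+\lambda^2|v-f|^2\big)\di x\ge\lambda\int_{\R^N\setminus\Omega}|\nabla(\Phi\circ v)|\di x\ge\int_X\lambda\,\Phi(v(b))\di\mu(\xi).
\]
We estimate the integral over $\Omega$ as in the proof of Theorem~\ref{res:transfer}, and use Lemma~\ref{res:robin2} in place of Lemma~\ref{res:robin}. The result is
\[
Q_\lambda(\one_E)\ge\frac12\int_XQ_\lambda(\one_{E_\xi})\di\mu(\xi).
\]
Since $P_s(E)=[\one_E]^2_{W^{s/2,2}(\R^N)}$, Lemma~\ref{res:repr}, \eqref{eq:interval} and~\eqref{eq:needles} give
\[
P_s(E)\ge\frac{C_{N,s}}2\int_XP_s(E_\xi)\di\mu\ge\frac{C_{N,s}}2\,\frac{2^{2-s}}s\int_XV_{s,I_\xi}(E_\xi)\di\mu=C_{N,s}\,\frac{2^{2-s}}s\,V_{s,\Omega}(E\cap\Omega).
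\]
This proves (ii), which clearly implies (iii).

Assume (iii), and let $E\supseteq\Omega$ be a bounded set of finite perimeter. By~\cite{D02},
\[
\lim_{s\to1^-}(1-s)P_s(E)=2\omega_{N-1}P(E).
\]
Since $\Omega$ is bounded and of class $C^2$, we have $\Haus^{N-1}(\{d_\Omega=t\})\to P(\Omega)$ as $t\to0^+$. The coarea formula then gives $(1-s)V_{s,\Omega}(\Omega)\to P(\Omega)$. As $C_{N,1}=\omega_{N-1}$, multiplying~\eqref{eq:iff} by $1-s$ and passing to the limit yields $P(E)\ge P(\Omega)$. This is (i).
\end{proof}

\subsection{Proof of Proposition~\ref{res:examples}}

\begin{proof}[Proof of Proposition~\ref{res:examples}]
(i) Let $U_\delta=\{t\in\R:\operatorname{dist}(t,\mathbb Z)>\delta\}$. Every function in $C^\infty_0(\R\setminus\mathbb Z)$ belongs to $C^\infty_0(U_\delta)$ for small $\delta$, and $d_{U_\delta}\le d_{\R\setminus\mathbb Z}$. Since $\h_{s,p}(\R\setminus\mathbb Z)=0$ by~\cite[Th.~1.6]{BSZ24}, we get $\h_{s,p}(U_\delta)\to0$ as $\delta\to0^+$. The sets $U_\delta\times\R^{N-1}$ have flat boundary, and Lemma~\ref{res:product} gives the claim.

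(ii) Let $N=10$ and
\[
\Omega=\{(y,z)\in\R^4\times\R^6:5|y|^2>3|z|^2\}.
\]
By Lawson's theorem~\cite{L72}, $\partial\Omega$ is area-minimizing, so $\Omega$ is outward minimizing. The only singular point is the origin. No ball contained in $\Omega$ touches it, because the cone $\Omega$ contains no half-space. Thus $\Omega$ is regular.

On $\Sph^9$, the variable $|y|^2$ has the Beta distribution with parameters $2$ and $3$. The fraction of the sphere lying outside $\Omega$ is therefore
\[
12\int_0^{3/8}t(1-t)^2\di t=\frac{1971}{4096}<\frac12.
\]
Fix $x_0\in\Omega$. As $C_{N,0}=\frac12\Haus^9(\Sph^9)$, we have
\[
\lim_{q\to0^+}q\int_{\R^N\setminus\Omega}\frac{\di x'}{|x_0-x'|^{N+q}}=\Haus^9(\Sph^9\setminus\Omega)<C_{N,0}.
\]
Hence we can choose, in this order, $q\in(0,1)$, an open set $U\Subset\Omega$ containing $x_0$, and a closed ball $B\subset U$ centered at $x_0$, such that
\begin{equation}\label{eq:killing}
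\int_{\R^N\setminus U}\frac{\di x'}{|x-x'|^{N+q}}<\frac{C_{N,q}}{q\,d_\Omega(x)^q}\quad\text{for all }x\in B.
\end{equation}
Take $u\in C^\infty_0(\Omega)$ with $0\le u\le1$, $u>0$ on $U$ and $\{u=1\}=B$. Let $s=q/p$ and $p\to\infty$. By dominated convergence and~\eqref{eq:killing},
\[
[u]^p_{W^{s,p}(\R^N)}\to2\int_B\int_{\{u=0\}}\frac{\di x'\di x}{|x-x'|^{N+q}}<\frac{2C_{N,q}}q\int_B\frac{\di x}{d_\Omega^q},
\]
while $\int_\Omega u^pd_\Omega^{-q}\di x\to\int_Bd_\Omega^{-q}\di x$. Thus $\h_{s,p}(\Omega)<2C_{N,q}/q$ for large $p$. On the other hand, $\h_{s,p}((0,1))\ge2/q$, as one sees by keeping only the interactions between $(0,1)$ and its complement.
\end{proof}

\subsection{Proof of Theorem~\ref{res:regional}}

For $\theta\in\Sph^{N-1}$ and $z\in\theta^\perp$, we write $u_{z,\theta}(r)=u(z+r\theta)$ and $U_{z,\theta}=\{r:z+r\theta\in U\}$. For every open set $U\subseteq\R^N$, polar coordinates give, as in~\cite{LS10},
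\begin{equation}\label{eq:lines}
[u]^p_{W^{s,p}(U)}=\frac12\int_{\Sph^{N-1}}\int_{\theta^\perp}[u_{z,\theta}]^p_{W^{s,p}(U_{z,\theta})}\di z\di\theta.
\end{equation}
We also set $W_K(x,\theta)=\varrho(x,\theta)^{-q}+\varrho(x,-\theta)^{-q}$ for $x\notin K$, and $W_K(x,\theta)=0$ for $x\in K$. By Corollary~\ref{res:mean},
\begin{equation}\label{eq:average}
\frac12\int_{\Sph^{N-1}}W_K(x,\theta)\di\theta\ge\frac{C_{N,q}}{d(x)^q}\quad\text{for }x\notin K.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{res:regional}]
Fix $z$ and $\theta$, and consider the convex function $f(r)=d(z+r\theta)$. The sets
\[
I^-=\{f>0,\ f'<0\},\qquad I^+=\{f>0,\ f'>0\}
\]
are disjoint subsets of $\Omega_{z,\theta}$. Each of them is empty, an open half-line, or the whole line. By the definition of $\varrho$,
\begin{equation}\label{eq:weight}
W_K(z+r\theta,\theta)=\sum_I\one_I(r)\,d_I(r)^{-q},
\end{equation}
where the sum runs over those $I\in\{I^-,I^+\}$ that are half-lines. Applying~\eqref{eq:halfline} on each of them, we get
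\[
[u_{z,\theta}]^p_{W^{s,p}(\Omega_{z,\theta})}\ge D_{s,p}\int_\R W_K(z+r\theta,\theta)\,|u(z+r\theta)|^p\di r.
\]
Inequality~\eqref{eq:regional} follows from~\eqref{eq:lines}, Tonelli's theorem and~\eqref{eq:average}.

If $K$ has interior points, some ball contained in $K$ touches $\partial K$. We may assume that it does so at the origin and that $K\subseteq\{x_N\le0\}$. As $L\to\infty$, the sets $LK$ increase and their union contains $\{x_N<0\}$. For $u\in C^\infty_0(\mathbb H^N_+)\subseteq C^\infty_0(L\Omega)$, dominated convergence gives
\[
[u]_{W^{s,p}(L\Omega)}\to[u]_{W^{s,p}(\mathbb H^N_+)},\qquad\int_{L\Omega}\frac{|u|^p}{d_{L\Omega}^q}\di x\to\int_{\mathbb H^N_+}\frac{|u|^p}{x_N^q}\di x.
\]
By scale invariance, the best constant for $\Omega$ is at most the one for $\mathbb H^N_+$. The latter equals $C_{N,q}D_{s,p}$ by~\cite[Th.~1.1]{FS10}.
\end{proof}

\subsection{Proof of Theorem~\ref{res:exterior}}

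\begin{proof}[Proof of Theorem~\ref{res:exterior}]
We prove the two assertions in reverse order.

\smallskip
\emph{Proof of~\eqref{eq:union}.}
Let $\R^N\setminus\Omega=K_1\cup\dots\cup K_n$ and $W=\max_iW_{K_i}$. By~\eqref{eq:weight}, on every line
\[
|\{r:W(z+r\theta,\theta)>\ell^{-q}\}|\le2n\ell\quad\text{for all }\ell>0.
\]
For $u\in C^\infty_0(\Omega)$, we combine~\eqref{eq:rearr} with~\eqref{eq:lines} for $U=\R^N$ and obtain
\[
[u]^p_{W^{s,p}(\R^N)}\ge\frac{\h_{s,p}(\R\setminus\{0\})}{2n^q}\int_\Omega|u(x)|^p\int_{\Sph^{N-1}}W(x,\theta)\di\theta\di x.
\]
It remains to apply~\eqref{eq:average}, at each $x$, to a set $K_i$ nearest to $x$.

\smallskip
\emph{Proof of~\eqref{eq:exterior}.}
If $K$ is an affine subspace of codimension $k$, then $\h_{s,p}(\R^N\setminus K)\le\mathfrak f_k$ by Lemma~\ref{res:product}. So it suffices to prove that $\h_{s,p}(\R^N\setminus K)\ge\min_k\mathfrak f_k$ for every $K$. If $sp<1$, this follows from~\eqref{eq:union} with $n=1$.

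Let $p\le2$ and $u\in C^\infty_0(\R^N\setminus K)$. The convex hulls of the first $j$ terms of a dense sequence in $K$ are polytopes $K_j\subseteq K$, and $\operatorname{dist}(\cdot,K_j)$ decreases to $d$. By monotone convergence, we can assume that $K$ is a polytope.

For $1\le k\le N$, let $X_k$ be the set of pairs $\xi=(b,\theta)$, where $b$ is in the relative interior of an $(N-k)$-dimensional face $F$ of $K$, possibly $F=K$, and $\theta$ is a unit vector in the normal cone of $F$. This cone is $k$-dimensional and orthogonal to $F$. Each point outside $K$ can be written in a unique way as $b+t\theta$, with $t>0$ and $(b,\theta)\in\bigcup_kX_k$, and then $d(b+t\theta)=t$.

We equip $X_k$ with the measure $\mu_k=(k\omega_k)^{-1}\Haus^{N-k}\otimes\Haus^{k-1}$. For a function $f$ on $\R^N$, we set $f^\xi(y)=f(b+|y|\theta)$, $y\in\R^k$. Polar coordinates in each normal cone give
\begin{equation}\label{eq:faces}
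\int_{\R^N\setminus K}f\di x=\sum_{k=1}^N\int_{X_k}\int_{\R^k}f^\xi\di y\di\mu_k(\xi)\quad\text{for Borel }f\ge0.
\end{equation}
If $v\in C^\infty_0(\R^N;\mathbb C)$, then $v^\xi\in H^1(\R^k;\mathbb C)$ and $|\nabla v^\xi|\le|\nabla v|^\xi$ a.e. Hence
\[
Q_\lambda(\phi_\eta\circ u)\ge\sum_{k=1}^N\int_{X_k}Q_\lambda(\phi_\eta\circ u^\xi)\di\mu_k(\xi).
\]
Since $u^\xi\in C^\infty_0(\R^k\setminus\{0\})$, Lemma~\ref{res:repr} yields
\[
[u]^p_{W^{s,p}(\R^N)}\ge\sum_{k=1}^N\frac{C_{N,q}}{C_{k,q}}\int_{X_k}[u^\xi]^p_{W^{s,p}(\R^k)}\di\mu_k\ge\sum_{k=1}^N\mathfrak f_k\int_{X_k}\int_{\R^k}\frac{|u^\xi|^p}{|y|^q}\di y\di\mu_k.
\]
We conclude by~\eqref{eq:faces} with $f=|u|^pd^{-q}$.
\end{proof}

\end{document}
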